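\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Df}[Th]{Definition}
\newtheorem{Rmk}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}

\title{Exact large deviation rates for return times to balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponents of both tails of the time that an orbit needs to come back within distance $r$ of its starting point, for systems that are rapidly mixing of all orders. For equilibrium states on conformal repellers and conformal hyperbolic sets we obtain the full large deviation principle and all the moments, with explicit formulas. This replaces the bounds of Coutinho, Rousseau and Saussol by equalities. We also show that no finite order of mixing suffices for the first result, and that the second fails without conformality.
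\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a Borel map of a compact metric space $(X,d)$ which preserves a probability measure $\mu$. For $A\subset X$, $x\in X$ and $r>0$, put
$$\tau_A(x)=\inf\{n\ge1:g^nx\in A\},\qquad \tau_r(x)=\tau_{B(x,r)}(x),\qquad m_r(x)=\mu(B(x,r)),$$
where balls are open. Kac's lemma suggests that $\tau_r$ is comparable to $1/m_r$. The works of Boshernitzan \cite{Bos}, Barreira and Saussol \cite{BS} and Saussol \cite{Sa} confirm this for typical points. In particular, $\tau_r=r^{-d_\mu+o(1)}$ almost everywhere for a Lipschitz map with superpolynomial decay of correlations and a measure of exact dimension $d_\mu>0$.

With cylinders in place of balls, the deviations from this law are well understood. Collet, Galves and Schmitt \cite{CGS} and Jain and Bansal \cite{JB} obtained the first estimates. Abadi, Amorim, Chazottes and Gallo \cite{AACG} computed all the moments for equilibrium states. Cuneo and Raqu\'epas \cite{CR} proved the full large deviation principle for decoupled measures on shift spaces. Their rate function generally jumps at the origin, where it equals the decay rate of the heaviest cylinder.

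Less is known for balls. The moments of $\tau_r$ were compared with the generalized dimensions of $\mu$ in \cite{HLMV,Ma}, and computing them is described in \cite{AACG} as open even for uniformly hyperbolic systems. Hitting times from an independent point were treated in \cite{CFMVY}, assuming a precise exponential law. For $\tau_r$ itself, Coutinho, Rousseau and Saussol \cite{CRS} proved
\begin{equation}\label{old}
\liminf_{r\to0}\frac{\log\mu(\tau_r\ge r^{-d_\mu-\eps})}{\log r}\ge\sup_{0<\gamma<1}\min\{(1-\gamma)\eps,\underline\psi(\gamma\eps)\},
\end{equation}
where $\underline\psi(\eps)$ is the corresponding exponent of $\mu(m_r<r^{d_\mu+\eps})$. They gave a bound of the same kind for the lower tail, involving an auxiliary rate for fast returns. Both bounds hold without mixing, and they showed that both are positive for conformal repellers.

The purpose of this paper is to find the true rates. Under rapid mixing of all orders, the left side of \eqref{old} equals $\underline\psi(\eps)$ wherever $\underline\psi$ is continuous. The lower tail and the moments are determined by the distribution of $m_r$ and by the single dynamical quantity
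$$Q(r)=\sup_{k\ge1}\mu\{x:d(g^kx,x)<r\}.$$
This applies to all mixing repellers and hyperbolic basic sets with H\"older equilibrium states. In the conformal case, which includes Axiom A surface diffeomorphisms, we compute every term. Away from the origin the rate function has the form discovered in \cite{CR}. At the origin the symbolic formula fails for diffeomorphisms, because the likeliest short returns can come from periodic orbits with period of order $\log(1/r)$.

Section \ref{general} contains the definitions and the main theorem. Section \ref{hyp} applies it to repellers and hyperbolic sets. Section \ref{proof} proves the main theorem and shows that its mixing hypothesis cannot be reduced to a finite order.

\section{Exact rates for return times in a general setting}\label{general}

Throughout, the space $X$ is \emph{doubling}: every ball can be covered by a bounded number of balls of half the radius. Compact subsets of Riemannian manifolds have this property. The measure $\mu$ need not be doubling. A sequence $\theta_n$ is \emph{rapidly decreasing} if $n^A\theta_n\to0$ for every $A$.

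\begin{Df}\label{mix}
Below, $f_1,\dots,f_q:X\to[0,1]$ are arbitrary $H$-Lipschitz functions, $H\ge1$, the times $0\le n_1<\dots<n_q$ are arbitrary, and $F_i=f_i\circ g^{n_i}$.

The system is \emph{rapidly mixing of order $p$} if there are $\kappa$ and a rapidly decreasing $\theta_n$ such that
$$\Big|\int\prod_iF_i\,d\mu-\prod_i\int f_i\,d\mu\Big|\le H^\kappa\theta_n$$
whenever $q\le p$ and all the gaps $n_{i+1}-n_i$ are at least $n$.

It is \emph{rapidly mixing for blocks} if there are $\kappa$ and a rapidly decreasing $\theta_n$ such that, for all $j<q$,
$$\Big|\operatorname{Cov}_\mu\Big(\prod_{i\le j}F_i,\prod_{i>j}F_i\Big)\Big|\le(qH)^\kappa\theta_n\qquad\text{whenever }n_{j+1}-n_j\ge n.$$
\end{Df}

The second condition is a form of weak dependence in the sense of \cite{DL}. By induction it implies rapid mixing of all orders.

\begin{Df}
For $s>0$ and $t\ge1$, let
$$\underline\Psi(s)=\liminf_{r\to0}\frac{\log\mu(m_r\le r^s)}{\log r}\in[0,\infty],\qquad E(r,t)=\int\min\{1,t\,m_r\}\,d\mu .$$
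Define $\overline\Psi$ in the same way with $\limsup$. Both $\underline\Psi$ and $\overline\Psi$ are nondecreasing. Finally, let
$$\alpha_r=\frac{\log m_r}{\log r},\qquad\sigma_r=\frac{\log\tau_r}{-\log r}.$$
\end{Df}

A family of nonnegative functions $Z_r$ satisfies the \emph{large deviation principle} (LDP) with a lower semicontinuous rate function $I:[0,\infty)\to[0,\infty]$ if, for every Borel set $A\subset[0,\infty)$,
$$\inf_{\overline A}I\le\liminf_{r\to0}\frac{\log\mu(Z_r\in A)}{\log r}\le\limsup_{r\to0}\frac{\log\mu(Z_r\in A)}{\log r}\le\inf_{\operatorname{int}A}I.$$

\begin{Th}\label{main}
Suppose that $(X,g,\mu)$ is rapidly mixing of all orders.
\begin{enumerate}
\item[(i)] For every $s>0$,
$$\underline\Psi(s-)\le\liminf_{r\to0}\frac{\log\mu(\tau_r\ge r^{-s})}{\log r}\le\underline\Psi(s+).$$
The same holds with $\overline\Psi$ and $\limsup$.
\item[(ii)] For every $s>0$,
$$\mu(\tau_r\le r^{-s})=r^{o(1)}\big(Q(r)+E(r,r^{-s})\big).$$
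For this part, rapid mixing of order $3$ is enough.
\item[(iii)] Suppose that for some $b>0$ and all small $r$ we have $m_r\ge r^b$ almost everywhere. Then, for every $q\in\mathbb R$,
$$\frac{\log\int\tau_r^q\,d\mu}{-\log r}\qquad\text{and}\qquad\frac{\log\big(Q(r)+\int m_r^{-q}\,d\mu\big)}{-\log r}$$
have the same lower limit and the same upper limit as $r\to0$.
\item[(iv)] Suppose that the system is rapidly mixing for blocks, that $\alpha_r$ satisfies the LDP with a convex rate function $J$ having a unique zero $d_\mu>0$, and that $Q(r)=r^{\rho+o(1)}$. Then $\sigma_r$ satisfies the LDP with rate function
\begin{equation}\label{rate}
I(0)=\rho,\qquad I(s)=\inf_{\alpha\ge s}\{J(\alpha)+\alpha-s\}\quad(s>0).
\end{equation}
\end{enumerate}
\end{Th}

Parts (i)--(iii) do not assume that any limit exists. No part requires a Markov partition, an exponential law for return times, or continuity of $g$.

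\section{Exact rates for repellers and hyperbolic sets}\label{hyp}

Let $g$ be a $C^{1+\gamma}$ map of a Riemannian manifold, and let $X$ be an infinite compact invariant set on which $g$ is topologically mixing. We assume that $X$ is a repeller, or that $g$ is a diffeomorphism and $X$ is a locally maximal hyperbolic set. Let $\mu$ be the equilibrium state of a H\"older potential $\zeta$, normalized to have pressure $P(\zeta)=0$. We write $S_n$ for Birkhoff sums, $L=\log(1/r)$, and $\asymp$ for equality up to a bounded factor. Put
$$\Theta_k(r)=\sum_{p\in X,\ g^kp=p}e^{S_k\zeta(p)}\,m_r(p).$$

\begin{Th}\label{allhyp}
The system $(X,g,\mu)$ is rapidly mixing for blocks, and there is $b>0$ such that $m_r\ge r^b$ on $X$ for small $r$. Hence parts (i)--(iii) of Theorem \ref{main} hold. Moreover, for some $C$ and all small $r$,
\begin{equation}\label{periodic}
C^{-1}\sup_k\Theta_k(r/C)\le Q(r)\le C\sup_k\Theta_k(Cr).
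\end{equation}
\end{Th}

We call $X$ \emph{conformal} if $d_xg$ is a multiple of an isometry on each of $E^u$ and $E^s$. This is automatic for hyperbolic sets on surfaces. In the conformal case let
$$u=\log\|dg|_{E^u}\|,\qquad v=-\log\|dg|_{E^s}\|.$$
For a repeller, $E^u$ is the whole tangent space and \emph{all terms involving $v$ are omitted}. Replacing $u$ and $v$ by Birkhoff averages, which are cohomologous to them, we may assume $u,v>0$. Define real analytic functions $T_u,T_v$ by
$$P(q\zeta-T_u(q)u)=0,\qquad P(q\zeta-T_v(q)v)=0,$$
and put
$$T=T_u+T_v,\qquad J(\alpha)=\sup_{q\in\mathbb R}\{q\alpha-T(1-q)\},\qquad d_\mu=-T'(1),\qquad D_2=-T(2).$$
For an invariant probability measure $\omega$ on $X$, let
$$\beta(\omega)=-\int\zeta\,d\omega\,\Big(\frac1{\int u\,d\omega}+\frac1{\int v\,d\omega}\Big),\qquad\beta=\min_\omega\beta(\omega).$$

Hyperbolic sets require one more quantity. A \emph{triangle} is a set
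$$\Delta=\{(a+1,b),\ (a+\iota,b+\iota),\ (a,b+1)\},\qquad a,b\in\{0,1,2,\dots\},\quad\iota\in\{0,1\}.$$
Consider triples $(\omega_{ij})_{(i,j)\in\Delta}$ of finite invariant measures, possibly zero, and extend the entropy $h$ to them homogeneously. Set
\begin{equation}\label{tri}
\rho_\Delta=\inf\Big\{\sum_\Delta\Big[-(1+i+j)\!\int\!\zeta\,d\omega_{ij}-h(\omega_{ij})\Big]:\ \sum_\Delta i\!\int\! u\,d\omega_{ij}\ge1,\ \sum_\Delta j\!\int\! v\,d\omega_{ij}\ge1\Big\}.
\end{equation}

\begin{Th}\label{conf}
Let $X$ be conformal. Put $\rho=\beta$ for a repeller, and $\rho=\min\{\beta,\inf_\Delta\rho_\Delta\}$ for a hyperbolic set. Then $\sigma_r$ satisfies the LDP with rate function
$$I(s)=\begin{cases}\rho,&s=0,\\ D_2-s,&0<s\le-T'(2),\\ J(s),&s>-T'(2).\end{cases}$$
Furthermore, with $\alpha_{\max}=\sup\{\alpha:J(\alpha)<\infty\}$,
\begin{align*}
\lim_{r\to0}\frac{\log\mu(\tau_r\ge r^{-d_\mu-\eps})}{\log r}&=J(d_\mu+\eps)&&(\eps>0,\ d_\mu+\eps\ne\alpha_{\max}),\\
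\lim_{r\to0}\frac{\log\mu(\tau_r\le r^{-d_\mu+\eps})}{\log r}&=\min\{\rho,I(d_\mu-\eps)\}&&(0<\eps<d_\mu),\\
\lim_{r\to0}\frac{\log\int\tau_r^q\,d\mu}{-\log r}&=\max\{T(1-q),-\rho\}&&(q\in\mathbb R).
\end{align*}
\end{Th}

\begin{Rmk}
For a repeller, $J(\alpha)$ is the function $\Lambda^*(-\alpha)$ of \cite{CRS}. If $\mu$ is not of maximal dimension, both tail exponents are asymptotic to $c\eps^2$ as $\eps\to0$, where $c=J''(d_\mu)/2$. The estimate in \cite{CRS} for the lower tail is asymptotically $c\eps^2/9$. For the measure of maximal dimension the lower tail has exponent exactly $\eps$. The upper tail then has exponent $+\infty$, whereas \eqref{old} gives $\eps$.
\end{Rmk}

The symbolic formula of \cite{AACG,CR} would predict $\rho=D_\infty$, where $\sup_xm_r(x)=r^{D_\infty+o(1)}$. The next statement shows that this fails on surfaces, and that the triangles are needed.

\begin{Prop}\label{horseshoe}
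There is a linear horseshoe whose measure of maximal entropy satisfies $D_\infty<\rho<\min\{\beta,D_2\}$.
\end{Prop}

One might hope for an LDP in the whole setting of Theorem \ref{allhyp}. A recent example of a self-affine set without box dimension \cite{Box} rules this out.

\begin{Prop}\label{noldp}
There is a mixing piecewise affine repeller in $\mathbb R^4$ on which $\sigma_r$ satisfies no LDP, for any H\"older potential.
\end{Prop}

We prove these two propositions at the end of the section. We first recall three classical facts.

\smallskip
\noindent{\bf F1. Coding} \cite{Bow}. There are a mixing two-sided subshift of finite type $\Sigma$ and a H\"older factor map $\pi:\Sigma\to X$ such that $\mu=\pi_*\nu$, where $\nu$ is the Gibbs measure of $\zeta\circ\pi$. The measure $\nu$ is exponentially $\psi$-mixing. For a repeller, $\pi$ depends only on the nonnegative coordinates. For a hyperbolic set, it is boundedly finite-to-one. If the Markov partition is fine enough, distinct fixed points of $g^k$ have codes that differ on $[0,k)$. If $\phi$ is H\"older and $P(\phi)\le0$, then
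\begin{equation}\label{partsum}
\sup_n\ \sum_{|w|=n}\ \sup_{\pi[w]}e^{S_n\phi}<\infty .
\end{equation}

\noindent{\bf F2. Product structure} \cite{Le,CPZ}. Let $W^u_r(x)$ and $W^s_r(x)$ be the local unstable and stable manifolds of radius $r$, intersected with $X$. Let $[x,y]=W^s_{loc}(x)\cap W^u_{loc}(y)$. By uniform transversality,
$$d(x,y)\asymp\max\{d([x,y],y),\,d([y,x],y)\}$$
for nearby $x,y$. There are $\eps_0>0$ and measures $\mu^u_x,\mu^s_x$ on $W^u_{\eps_0}(x),W^s_{\eps_0}(x)$ with the following properties, uniformly in $x$ and $n$:
\begin{itemize}
\item $\mu^u_x(W^u_\eps(x))\asymp1\asymp\mu^s_x(W^s_\eps(x))$ for each fixed $\eps\le\eps_0$;
\item $\mu([A,A'])\asymp\mu^u_x(A)\,\mu^s_x(A')$ for Borel sets $A\subset W^u_{\eps_0}(x)$ and $A'\subset W^s_{\eps_0}(x)$;
\item $\mu^u_x(A)\asymp e^{S_n\zeta(x)}\mu^u_{g^nx}(g^nA)$ if $g^jA\subset W^u_{\eps_0}(g^jx)$ for $0\le j\le n$, and symmetrically for $\mu^s$ and $g^{-1}$.
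\end{itemize}
For a repeller take $W^u_r(x)=B(x,r)$, $W^s_r(x)=\{x\}$, $\mu^u_x=\mu$ and $\mu^s_x=\delta_x$. The last property, for $\mu^u$, is then bounded distortion of the Jacobian of $\mu$.

\smallskip
\noindent{\bf F3. Periodic orbits} \cite{KH,Si}. Let $B_k(p,r)=\{x:d(g^jx,g^jp)<r\text{ for }0\le j\le k\}$. If $r$ is small and $d(g^kx,x)<r$, then $x\in B_k(p,Cr)$ for some $p=g^kp$ in $X$. Measures carried by periodic orbits are dense among invariant probability measures.

\begin{proof}[Proof of Theorem \ref{allhyp}]
Let $f_i$ be as in Definition \ref{mix}. For some $\vartheta<1$, each $f_i\circ\pi$ is within $CH\vartheta^n$ of a $[0,1]$-valued function of the coordinates in $[-n/3,n/3]$. This replacement changes the two products by at most $CqH\vartheta^n$. The new products depend on coordinates lying on opposite sides of a gap of length at least $n/3$. Their covariance is exponentially small by $\psi$-mixing. This proves rapid mixing for blocks.

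For $p\in X$ and $k\ge0$, let $U_k(p,r)=\{y:g^jy\in W^u_r(g^jp)\text{ for }0\le j\le k\}$. Backward contraction gives
$$W^u_{r/C}(g^kp)\subset g^kU_k(p,r)\subset W^u_r(g^kp).$$
The bracket commutes with $g$ along nearby orbits, and stable leaves contract. The distance estimate in F2 therefore gives
\begin{equation}\label{rect}
[U_k(p,r/C),W^s_{r/C}(p)]\subset B_k(p,r)\subset[U_k(p,Cr),W^s_{Cr}(p)].
\end{equation}
The set $W^u_r(p)$ contains $U_n(p,\eps_0)$ for some $n=O(L)$, so its $\mu^u_p$-measure is at least $e^{-O(L)}$. The same holds on stable leaves. Thus \eqref{rect} with $k=0$ gives $m_r\ge r^b$.

Now let $g^kp=p$. Applying F2 to \eqref{rect}, once for $k$ and once for $0$, we get
$$C^{-1}e^{S_k\zeta(p)}m_{r/C}(p)\le\mu(B_k(p,r))\le Ce^{S_k\zeta(p)}m_{Cr}(p).$$
As $p$ ranges over the fixed points of $g^k$, the sets $B_k(p,Cr)$ cover $\{d(g^kx,x)<r\}$ by F3. The sets $B_k(p,r/2)$ are contained in it, and they are disjoint by expansivity. This proves \eqref{periodic}.
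\end{proof}

Assume now that $X$ is conformal. Let
$$n(x)=\min\{n:S_nu(x)\ge L\},\qquad l(x)=\min\{l:S_lv(g^{-l}x)\ge L\},$$
with $l=0$ for a repeller. Both are $O(L)$. By conformality and bounded distortion, $n(x)-O(1)$ iterates of $g$ bring $W^u_{r/C}(x)$ and $W^u_{Cr}(x)$ to sets lying between two unstable balls of fixed small radii. The stable direction is similar. Hence F2 and \eqref{rect} give
\begin{equation}\label{ball}
m_r(x)\asymp\exp\sum_{z=-l(x)}^{n(x)-1}\zeta(g^zx).
\end{equation}
The next lemma is essentially contained in \cite{PW,Pe}. We include a proof which covers all real $q$.

\begin{Lem}\label{static}
For all $q\in\mathbb R$ we have $\int m_r^{q-1}d\mu=r^{-T(q)+o(1)}$. Consequently $\alpha_r$ satisfies the LDP with the convex rate function $J$, whose only zero is $d_\mu>0$.
\end{Lem}

\begin{proof}
Let $\mathcal C_{n,l}$ be the family of cylinders on the coordinates $[-l,n)$ which contain a code of some $x$ with $(n(x),l(x))=(n,l)$. There are $O(L^2)$ nonempty families, and together they cover $\Sigma$.

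Let $\nu_u$ and $\nu_v$ be the Gibbs measures of $q\zeta-T_u(q)u$ and $q\zeta-T_v(q)v$. Let $\hat\nu$ be the product of the marginal of $\nu_u$ on the nonnegative coordinates and the marginal of $\nu_v$ on the negative ones. For a repeller let $\hat\nu=\nu_u$. In both cases $\hat\nu(\Sigma)>0$. By \eqref{ball}, bounded distortion and the Gibbs property, every $Z\in\mathcal C_{n,l}$ satisfies
$$\int_Z(m_r\circ\pi)^{q-1}d\nu\asymp\nu(Z)^q\asymp r^{-T(q)}\hat\nu(Z).$$
Each family consists of disjoint sets, and one of them has total $\hat\nu$-mass at least $cL^{-2}$. So $\int m_r^{q-1}d\mu$ lies between $cL^{-2}r^{-T(q)}$ and $CL^2r^{-T(q)}$.

Since $T$ is differentiable, the G\"artner--Ellis theorem \cite{DZ} gives the LDP. The only zero of $J$ is $-T'(1)=\beta(\mu)$, which is positive because $-\int\zeta\,d\mu=h(\mu)>0$.
\end{proof}

\begin{Prop}\label{short}
With $\rho$ as in Theorem \ref{conf}, we have $Q(r)=r^{\rho+o(1)}$. If $\rho<\beta$, then $\rho=\rho_\Delta$ for some triangle $\Delta$.
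\end{Prop}

\begin{proof}
By \eqref{periodic} it suffices to estimate $\sup_k\Theta_k(r)$. Note that $\sum_{g^kp=p}e^{S_k\zeta(p)}\le C$ by F1.

\emph{Small periods.} Let $g^kp=p$, and let $\omega_p$ be the invariant probability measure on the orbit of $p$. Along this orbit, a Birkhoff sum of length $n$ differs by $O(k)$ from $n$ times the $\omega_p$-average. So \eqref{ball} gives $m_r(p)=r^{\beta(\omega_p)}e^{O(k)}$. Together with F3, this yields
\begin{equation}\label{small}
\Theta_k(r)\le r^\beta e^{Ck},\qquad\sup_k\Theta_k(r)\ge r^{\beta+o(1)}.
\end{equation}

\emph{Repellers.} Every invariant measure satisfies $\int(\zeta+\beta u)\,d\omega\le0$. Hence $S_n(\zeta+\beta u)\le o(n)$ uniformly, and \eqref{ball} gives $\sup m_r\le r^{\beta+o(1)}$. Thus $\sup_k\Theta_k(r)\le r^{\beta+o(1)}$, which settles this case. From now on $X$ is a hyperbolic set.

\emph{Duality.} For $t_1,t_2\ge0$ put $\phi_{ij}=(1+i+j)\zeta+it_1u+jt_2v$. We claim that
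\begin{equation}\label{dual}
\rho_\Delta=\max\{t_1+t_2:\ t_1,t_2\ge0,\ P(\phi_{ij})\le0\text{ for all }(i,j)\in\Delta\}.
\end{equation}
Write $\mathcal K$ for the cost in \eqref{tri}, and $\mathcal U,\mathcal V$ for the two constrained sums. All three are nonnegative, additive and positively homogeneous on the cone of triples. By the variational principle, the pressure conditions say exactly that $\mathcal K\ge t_1\mathcal U+t_2\mathcal V$ on this cone. This gives ``$\ge$'' in \eqref{dual}.

The constraints can be satisfied strictly. So the Lagrange multiplier theorem for convex problems provides $t_1,t_2\ge0$ with
$$\mathcal K-t_1(\mathcal U-1)-t_2(\mathcal V-1)\ge\rho_\Delta$$
on the whole cone. The zero triple gives $t_1+t_2\ge\rho_\Delta$. Scaling a triple to infinity gives $\mathcal K\ge t_1\mathcal U+t_2\mathcal V$. The claim follows.

\emph{Upper bound.} Fix $\eps>0$ and let $k>\eps L$. Split the fixed points $p$ of $g^k$ into $O(L^2)$ classes according to $(n,l)=(n(p),l(p))$, and fix one class. For $0\le z<k$, let $i(z)$ and $j(z)$ count the integers congruent to $z$ modulo $k$ in $[0,n)$ and in $[-l,0)$ respectively.

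Put $a=\lfloor n/k\rfloor$ and $b=\lfloor l/k\rfloor$. As $z$ increases, $i(z)$ equals first $a+1$ and then $a$, while $j(z)$ equals first $b$ and then $b+1$. So $(i(z),j(z))$ takes its values in a triangle $\Delta$, and is constant on each of at most three intervals. Since $a,b\le C/\eps$, this triangle belongs to a finite set $\mathcal T_\eps$ independent of $r$ and $k$.

Take $t_1,t_2$ optimal in \eqref{dual}. We have $\sum_zi(z)u(g^zp)\ge L$ and $\sum_zj(z)v(g^zp)\ge L$, so \eqref{ball} gives
$$e^{S_k\zeta(p)}m_r(p)\le Cr^{\rho_\Delta}\exp\sum_{z=0}^{k-1}\phi_{i(z)j(z)}(g^zp).$$
By \eqref{partsum}, applied on each of the three intervals, the sum of these exponentials over the class is at most $C_\eps$. Using \eqref{small} for $k\le\eps L$, we conclude that
\begin{equation}\label{up}
\sup_k\Theta_k(r)\le r^{\beta-C\eps}+C_\eps L^2\max_{\Delta\in\mathcal T_\eps}r^{\rho_\Delta}.
\end{equation}

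\emph{Lower bound.} Fix $\Delta$, a triple with $\mathcal U>1$ and $\mathcal V>1$, and a small $\delta>0$. Let $\omega$ be a finite invariant measure. For large $L$ there are at least $e^{L(h(\omega)-\delta)}$ words of length $\lfloor L\omega(X)\rfloor$ along which the Birkhoff sums of $\zeta,u,v$ are within $\delta L$ of $L$ times their $\omega$-integrals. For ergodic $\omega$ this follows from the theorems of Birkhoff and Shannon--McMillan--Breiman, applied to a lift to $\Sigma$. The general case follows by ergodic decomposition and concatenation.

Choose one such word for each $\omega_{ij}$, in the order $(a+1,b)$, $(a+\iota,b+\iota)$, $(a,b+1)$. Join them into a cycle using connecting words of a fixed length. Let $k_1,k_2,k_3$ be the three lengths, connecting words included, and let $k=k_1+k_2+k_3$. By F1 we obtain at least $c\exp\big(L\sum h(\omega_{ij})-3\delta L\big)$ fixed points $p$ of $g^k$. Put
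$$n=ak+k_1+\iota k_2,\qquad l=bk+k_3+\iota k_2 .$$
For these $n,l$, the values of $(i(z),j(z))$ on the three pieces are the three points of $\Delta$ in the above order. Since $\mathcal U,\mathcal V>1$ and $\delta$ is small, $n(p)\le n$ and $l(p)\le l$. Birkhoff sums of $\zeta$ are bounded above, so \eqref{ball} gives $m_r(p)\ge c\exp\sum_{z=-l}^{n-1}\zeta(g^zp)$. Summing over $p$, we find $\Theta_k(r)\ge r^{\mathcal K+O(\delta)}$.

Therefore $\sup_k\Theta_k(r)\ge r^{\rho_\Delta+o(1)}$ for each $\Delta$. With \eqref{small} and \eqref{up}, this proves $Q(r)=r^{\rho+o(1)}$. If $\rho<\beta$, choose $\eps$ with $\beta-C\eps>\rho$. Then \eqref{up} forces $\rho=\rho_\Delta$ for some $\Delta\in\mathcal T_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conf}]
Theorem \ref{allhyp}, Lemma \ref{static} and Proposition \ref{short} verify all the hypotheses of Theorem \ref{main}. The convex function $J(\alpha)+\alpha$ attains its minimum $D_2$ at $\alpha=-T'(2)$, so \eqref{rate} takes the stated form. The upper tail follows from the LDP, because $J$ is continuous on $(d_\mu,\alpha_{\max})$ and infinite beyond $\alpha_{\max}$. The lower tail follows because $I$ is continuous and nonincreasing on $(0,d_\mu]$. The moments are given by Theorem \ref{main}(iii).
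\end{proof}

\begin{proof}[Proof of Proposition \ref{horseshoe}]
Take a linear horseshoe with $M$ branches. Let $(u,v)=(10,5)\log M$ on the first $M-1$ branches and $(u,v)=(3,12)\log M$ on the last one. Let $\zeta=-\log M$.

By \eqref{ball}, $D_\infty=\frac1{10}+\frac1{12}$. Since $u+v=15\log M$, we have $\beta\ge\frac4{15}$. Also $D_2=x+y$, where
$$(M-1)M^{10x-2}+M^{3x-2}=1,\qquad(M-1)M^{5y-2}+M^{12y-2}=1.$$
Hence $D_2\to\frac1{10}+\frac16=\frac4{15}$ as $M\to\infty$.

Take a triangle with $a=b=1$. Let $\omega_{21}$ be the uniform Bernoulli measure on the first $M-1$ branches, with total mass $7/(155\log M)$. Let $\omega_{12}$ be the point mass $5/(155\log M)$ at the fixed point of the last branch. Let the third measure be zero. Then $\mathcal U=(140+15)/155=1$ and $\mathcal V=(35+120)/155=1$, while
$$\mathcal K\longrightarrow\frac{3\cdot7+4\cdot5}{155}=\frac{41}{155}<\frac4{15}.$$
So $\rho<\min\{\beta,D_2\}$ for large $M$, and then $\rho=\rho_\Delta$ for some $\Delta$.

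For $(t_1,t_2)=(\frac1{10},\frac1{12})$, the functions $\zeta+t_1u$ and $\zeta+t_2v$ are nonpositive and not identically zero. Equilibrium states have full support, so $P(\phi_{ij})<P(\zeta)=0$ whenever $(i,j)\ne(0,0)$. We can therefore increase $t_1$ slightly in \eqref{dual}, and $\rho_\Delta>D_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noldp}]
By \cite[Corollary 1.3]{Box}, there is a self-affine set $X\subset\mathbb R^4$ with the strong separation condition whose lower and upper box dimensions differ. The inverses of its defining contractions make $X$ a repeller conjugate to a full shift. Let $\mu$ be any H\"older equilibrium state.

The integral $\int m_r^{-1}d\mu$ is at most the number of sets of diameter less than $r$ needed to cover $X$. Conversely, since $m_r\ge r^b$, each $x$ admits $1\le j\le CL$ with $m_{(j+1)r}(x)\le2m_{jr}(x)$. This gives $\int_{B(x,jr)}m_r^{-1}d\mu\ge\frac12$. So $\int m_r^{-1}d\mu$ is at least half the maximal number of disjoint balls of radius $CLr$.

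By Theorem \ref{main}(iii), the lower and upper limits of $L^{-1}\log\int\tau_r\,d\mu$ are therefore the two box dimensions. The same theorem shows that $L^{-1}\log\int\tau_r^2\,d\mu$ stays bounded. Under this moment condition, an LDP for $\sigma_r$ would force the two limits to agree, by Varadhan's lemma \cite[Theorem 4.3.1]{DZ}.
\end{proof}

\section{Proof of the main theorem}\label{proof}

As in \cite{Sa}, we apply mixing to Lipschitz approximations of indicator functions. The main difficulty lies in the lower bounds. The target $B(x,r)$ moves with $x$, and we must find many points which do not return to it early. Lemma \ref{escape} does this.

We write $O(r^\infty)$ for a quantity which is $O(r^A)$ for every $A$. Such an error is unaffected by multiplication by a power of $1/r$. All estimates are for small $r$. For $V\subset X$, let
$$V^r=\{x:d(x,V)<r\},\qquad\chi_{V,r}=\max\{0,1-d(\cdot,V)/r\}.$$
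The function $\chi_{V,r}$ is $1/r$-Lipschitz, equals $1$ on $V$ and vanishes outside $V^r$.

Since $X$ is doubling, there are constants $C,D$ and Borel partitions $\mathcal P_r$ into sets of diameter less than $r$, such that any set of diameter at most $R\ge r$ meets at most $C(R/r)^D$ cells. For instance, take the Voronoi cells of a maximal $r/3$-separated set. In particular $\#\mathcal P_r\le Cr^{-D}$, and the sets $W^r$, $W\in\mathcal P_r$, have bounded overlap.

Let $\Phi_t(y)=y\min\{1,ty\}$. This function is increasing, and $\Phi_t(\lambda y)\le\lambda^2\Phi_t(y)$ for $\lambda\ge1$.

\begin{Lem}\label{cells}
Uniformly in $t\ge1$,
$$E(r,t)\asymp\sum_{W\in\mathcal P_r}\Phi_t(\mu(W))\asymp\sum_{W\in\mathcal P_r}\Phi_t(\mu(W^{3r}))\asymp E(3r,t),\qquad E(r,t)\ge cr^D.$$
\end{Lem}

\begin{proof}
For $x\in W$ we have $W\subset B(x,r)\subset B(x,3r)\subset W^{3r}$. Hence
$$\sum_W\Phi_t(\mu(W))\le E(r,t)\le E(3r,t)\le\sum_W\Phi_t(\mu(W^{3r})).$$
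Let $W'$ be the heaviest cell meeting $W^{3r}$. Then $\mu(W^{3r})\le C\mu(W')$, and each $W'$ arises from boundedly many $W$. So the last sum is at most a constant times the first. Finally, $\sum\mu(W)^2\ge1/\#\mathcal P_r$.
\end{proof}

\begin{Lem}\label{hit}
Fix $\eta,B>0$. Uniformly over Borel sets $V$ with $\mu(V)\ge r^B$,
$$\mu\big(\tau_{V^r}>r^{-\eta}/\mu(V)\big)=O(r^\infty).$$
\end{Lem}

\begin{proof}
Let $f=\chi_{V,r}$, $m=\int f\,d\mu$, $n=\lceil r^{-\eta/3}\rceil$, $K=\lceil r^{-\eta/3}/m\rceil$ and $S=\sum_{j=1}^Kf\circ g^{jn}$. Since $Kn\le r^{-\eta}/\mu(V)$, the event in question implies $S=0$.

Fix $p$ and expand $(S-Km)^{2p}$. There are at most $(2K)^{2p}$ terms. Each is a bounded multiple of a product of at most $2p$ powers of $f$, taken at times at least $n$ apart. By mixing of order $2p$, the integral is within $O(r^\infty)$ of its value for independent copies of $f$. That value is at most $C_p(Km)^p$ by Rosenthal's inequality, since $Km\ge1$. Markov's inequality gives
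$$\mu(S=0)\le C_p'(Km)^{-p}\le C_p'r^{p\eta/3},$$
and $p$ is arbitrary.
\end{proof}

\begin{Lem}\label{escape}
Fix $0<s<a$, $0<\delta<1$ and $B>0$, and put $R=r^{1-\delta}$. Suppose that $V\in\mathcal P_{R/2}$ has $\mu(V)\ge r^B$ and contains a point $z$ with $m_R(z)\le r^a$. Then, for $r$ below a threshold independent of $V$,
$$\mu\big(V^{R/2}\cap\{\tau_r>r^{-s}\}\big)\ge r^\delta\mu(V).$$
\end{Lem}

\begin{proof}
We first find a neighbourhood of $V$ with a thin boundary, by the usual ball-growing argument. Let $V_0=V$, $V_{j+1}=(V_j)^r$ and $j_0=\lfloor r^{-\delta}/2\rfloor$. For $j\le j_0$ we have $V_j\subset V^{R/2}\subset B(z,R)$. Since $(1+r^{\delta/2})^{j_0}r^B>1$, some $j<j_0$ satisfies
$$\mu(V_{j+1}\setminus V_j)\le r^{\delta/2}\mu(V_j).$$

Put $U=V_{j+1}$ and $M=r^{-\delta/4}/\mu(V_j)$. Invariance gives $\mu(\tau_U\le r^{-s})\le r^{a-s}$, and Lemma \ref{hit} gives $\mu(\tau_U>M)=O(r^\infty)$. Invariance also gives the identity behind Kac's lemma,
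$$\mu(\tau_U=k)=\mu(U\cap\{\tau_U\ge k\}).$$
Summing it over $r^{-s}<k\le M$, we obtain $\frac12\le M\mu(U\cap\{\tau_U>r^{-s}\})$. After removing $U\setminus V_j$, this becomes
$$\mu(V_j\cap\{\tau_U>r^{-s}\})\ge\big(\tfrac12r^{\delta/4}-r^{\delta/2}\big)\mu(V_j)\ge r^\delta\mu(V).$$
For $x\in V_j$ we have $B(x,r)\subset U$, and so $\tau_r(x)\ge\tau_U(x)$.
\end{proof}

\begin{Lem}\label{middle}
Fix $0<\eta<s$ and put $t=r^{-s}$. Under rapid mixing of order $3$,
\begin{gather}
\mu(r^{-\eta}<\tau_r\le t)\le CE(r,t),\qquad\sup_{k>r^{-\eta}}\mu\{d(g^kx,x)<r\}\le CE(r,1),\label{m1}\\
\mu(\tau_r\le t)\ge cr^\eta E(r,t).\label{m2}
\end{gather}
If the system is rapidly mixing for blocks, and $\sup m_r\le r^{3a}$ for some $a>\eta$ and all small $r$, then
\begin{equation}\label{m3}
\mu(r^{-\eta}<\tau_r\le t)\ge r^{\eta+o(1)}E(r,t).
\end{equation}
\end{Lem}

\begin{proof}
\emph{Proof of \eqref{m1}.} Let $W\in\mathcal P_r$ and $f=\chi_{W^r,r}$. For $k>r^{-\eta}$,
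$$\mu(W\cap\{d(g^kx,x)<r\})\le\int f\cdot f\circ g^k\,d\mu\le\mu(W^{3r})^2+O(r^\infty).$$
Hence $\mu(W\cap\{r^{-\eta}<\tau_r\le t\})\le\Phi_t(\mu(W^{3r}))+O(r^\infty)$. Sum both inequalities over $W$ and apply Lemma \ref{cells}. The errors are absorbed because $E\ge cr^D$.

\emph{Proof of \eqref{m2}.} Let $N=\lceil r^{-\eta}\rceil$ and $K=\lfloor t/N\rfloor-1$, so that $K\ge cr^\eta t$. For $W\in\mathcal P_{r/3}$ put
$$f=\chi_{W,r/3},\qquad m=\int f\,d\mu,\qquad S=\sum_{j=2}^{K+1}f\circ g^{jN}.$$
If $f(x)>0$ and $S(x)>0$, then $\tau_r(x)\le t$. Take the weight $w=f$ and let $\bar w=\int w\,d\mu$. By mixing,
\begin{equation}\label{two}
\int wS\,d\mu=\bar wKm+O(r^\infty),\qquad\int wS^2\,d\mu\le\bar wKm(1+Km)+O(r^\infty).
\end{equation}
Apply the pointwise bound $\mathbf 1_{\{S>0\}}\ge2\lambda S-\lambda^2S^2$ with $\lambda=1/(1+Km)$. Since $m\ge\bar w$, we get
\begin{equation}\label{pz}
\int_{\{S>0\}}w\,d\mu\ge\frac{\bar wKm}{1+Km}-O(r^\infty)\ge cr^\eta\Phi_t(\bar w)-O(r^\infty).
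\end{equation}
Here $\bar w\ge\mu(W)$. Summing over $W$, and using bounded overlap and Lemma \ref{cells}, gives \eqref{m2}.

\emph{Proof of \eqref{m3}.} Use instead the weight
$$w=f\prod_{k=1}^N(1-\chi_{W^{2r},r})\circ g^k.$$
Mixing for blocks gives \eqref{two} for this weight, and therefore \eqref{pz}. If $w(x)>0$, then $\tau_r(x)>N$. On the other hand, $w=1$ on $W\cap Z$, where $Z=\{\tau_{4r}>N\}$. Thus
\begin{equation}\label{withZ}
\mu(N<\tau_r\le t)\ge cr^\eta\sum_{W\in\mathcal P_{r/3}}\Phi_t(\mu(W\cap Z))-O(r^\infty).
\end{equation}

Fix $0<\delta<1/3$ and $B>2D$, and let $R=(4r)^{1-\delta}$. Then $m_R\le(4r)^{2a}$ everywhere. Apply Lemma \ref{escape} at radius $4r$, with the exponents $a<2a$. It gives
$$\mu(V^{R/2}\cap Z)\ge r^\delta\mu(V)$$
for every $V\in\mathcal P_{R/2}$ with $\mu(V)\ge(4r)^B$. The remaining cells $V$ have total mass $O(r^{B-D})=o(E(r,t))$.

The set $V^{R/2}$ meets at most $Cr^{-D\delta}$ cells of $\mathcal P_{r/3}$. One of them, $W$, therefore has $\mu(W\cap Z)\ge cr^{(D+1)\delta}\mu(V)$. Each $W$ is selected by boundedly many $V$. By Lemma \ref{cells}, the sum in \eqref{withZ} is at least
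$$cr^{2(D+1)\delta}\big(c\,E(R/2,t)-o(E(r,t))\big)\ge c'r^{2(D+1)\delta}E(r,t).$$
Since $\delta$ is arbitrarily small, \eqref{m3} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Part (i).} Let $0<a<s$. Suppose that $W\in\mathcal P_{r/3}$ contains a point $z$ with $m_{r/3}(z)>r^a$, and put $V=B(z,r/3)$. Then $V^{r/3}\subset B(x,r)$ for all $x\in W$. By Lemma \ref{hit}, $\mu(W\cap\{\tau_r\ge r^{-s}\})=O(r^\infty)$. Summing over such $W$ gives
\begin{equation}\label{U}
\mu(\tau_r\ge r^{-s})\le\mu(m_{r/3}\le r^a)+O(r^\infty)\qquad(a<s).
\end{equation}
For the other direction, sum Lemma \ref{escape} over $V$. The sets $V^{R/2}$ have bounded overlap. The cells of mass below $r^B$ have total mass $O(r^{B-D})$, and $B$ is arbitrary. Hence
\begin{equation}\label{Lo}
\mu(\tau_r\ge r^{-s})\ge cr^\delta\mu(m_{r^{1-\delta}}\le r^a)-O(r^\infty)\qquad(a>s).
\end{equation}
An additive term $O(r^\infty)$ changes neither lower nor upper exponents. Taking exponents in \eqref{U} and \eqref{Lo}, and letting $a\to s$ and $\delta\to0$, proves (i).

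\smallskip
\emph{Part (ii).} The union bound gives
\begin{equation}\label{union}
\mu(\tau_r\le r^{-\eta})\le r^{-\eta}Q(r).
\end{equation}
Together with \eqref{m1}, this proves the upper bound, since $\eta$ is arbitrary. Treating $k\le r^{-s}$ and $k>r^{-s}$ separately, \eqref{m1} also gives
$$Q(r)\le\mu(\tau_r\le r^{-s})+CE(r,r^{-s}).$$
Together with \eqref{m2}, this proves the lower bound.

\smallskip
\emph{Part (iii).} The case $q=0$ is trivial. Fix $0<\eps<1$ and let $G=\{\eps,2\eps,\dots\}\cap(0,b+2]$. We write $\approx$ for equality up to a factor $r^{\pm C\eps}$, with $C$ independent of $\eps$.

By \eqref{U}, $\mu(\tau_r\ge r^{-b-1})=O(r^\infty)$. For $t\ge r^{-b-1}$, apply this at the smaller radius $t^{-1/(b+1)}$. Return times increase as the radius decreases, so $\mu(\tau_r\ge t)\le C_At^{-A}$ for all $A$ and all such $t$.

Let $q>0$. By the last estimate, the values $\tau_r\ge r^{-b-1}$ contribute $o(1)$ to $\int\tau_r^q\,d\mu$. Slicing according to the levels in $G$ gives
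$$\int\tau_r^q\,d\mu\approx1+\sum_{s\in G}r^{-qs}\mu(\tau_r\ge r^{-s}),\qquad\int m_{r^{1-\eps}}^{-q}\,d\mu\approx1+\sum_{a\in G}r^{-qa}\mu(m_{r^{1-\eps}}\le r^a).$$
Bound the terms of the first sum by \eqref{U} and those of the second by \eqref{Lo}, with $|a-s|=\eps/2$ and $\delta=\eps$. Markov's inequality then gives
$$r^{C\eps}\int m_{r^{1-\eps}}^{-q}\,d\mu\le\int\tau_r^q\,d\mu\le r^{-C\eps}\int m_{r/3}^{-q}\,d\mu .$$
Since $Q(r)\le1\le\int m_r^{-q}d\mu$, the claim follows as $\eps\to0$.

Let $q=-\lambda<0$. For the largest $s\in G$ we have $\mu(\tau_r\le r^{-s})\to1$. So slicing and (ii) give
$$\int\tau_r^{-\lambda}\,d\mu\approx\sum_{s\in G}r^{\lambda s}\mu(\tau_r\le r^{-s})\approx Q(r)+\int\sum_{s\in G}r^{\lambda s}\min\{1,r^{-s}m_r\}\,d\mu .$$
For $m\in[r^b,1]$, the maximum of $t^{-\lambda}\min\{1,tm\}$ over $t\ge1$ is $m^{\min\{\lambda,1\}}$, attained at $t=1$ or $t=1/m$. Hence
$$\int\tau_r^{-\lambda}\,d\mu\approx Q(r)+\int m_r^{\min\{\lambda,1\}}\,d\mu .$$
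This settles $\lambda\le1$. For $\lambda>1$, part (ii) and \eqref{union} give
$$\int m_r^\lambda\,d\mu\le\int m_r\,d\mu\le E(r,r^{-\eps})\le r^{-2\eps}Q(r).$$
So both $\int\tau_r^{-\lambda}d\mu$ and $Q(r)+\int m_r^\lambda\,d\mu$ are $\approx Q(r)$.

\smallskip
\emph{Part (iv).} The convex function $J$ is nonincreasing on $[0,d_\mu]$. On $[d_\mu,\infty)$ it is strictly increasing where finite, and it tends to infinity. The LDP for $\alpha_r$ gives
\begin{equation}\label{psiJ}
\underline\Psi(a)\ge J(a)\quad(a\ge d_\mu),\qquad\overline\Psi(a)\le J(s)\quad(0<a<s).
\end{equation}
By (i), the family $\sigma_r$ is therefore exponentially tight. By \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, it suffices to prove the following for each $s\ge0$: the lower and upper exponents of $\mu(|\sigma_r-s|<\eps)$ both tend to $I(s)$ as $\eps\to0$.

\emph{The case $s=0$.} By (ii) and \eqref{union}, this measure lies between $r^{o(1)}Q(r)$ and $r^{-\eps}Q(r)$.

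\emph{The case $s\ge d_\mu$.} Here $I(s)=J(s)$. The upper bound on the measure is trivial at $s=d_\mu$. For $s>d_\mu$ it follows from (i), \eqref{psiJ} and lower semicontinuity of $J$. For the lower bound we may assume $J(s)<\infty$. Then (i) and \eqref{psiJ} give
$$\mu(\sigma_r>s-\eps)\ge r^{J(s)+o(1)},$$
whereas $\mu(\sigma_r\ge s+\eps)$ has lower exponent at least $J(s+\eps/2)>J(s)$. Subtracting gives the lower bound.

\emph{The case $0<s<d_\mu$.} By Varadhan's lemma and the monotonicity of $J$ on $[0,d_\mu]$,
$$E(r,r^{-s})=\int r^{\max\{\alpha_r-s,0\}}\,d\mu=r^{I(s)+o(1)}.$$
On $(0,d_\mu]$ the function $I$ is finite and convex, and it vanishes only at $d_\mu$. So it is continuous and strictly decreasing on $(0,d_\mu)$. The upper bound now follows from \eqref{m1}.

For the lower bound, choose $a>0$ with $3a<\min\{d_\mu/2,J(d_\mu/2)\}$. If $m_r(x)>r^{3a}$ for some $x$, then $m_{2r}>r^{3a}$ on $B(x,r)$, and so $\mu(\alpha_{2r}\le d_\mu/2)\ge r^{3a}$. For small $r$ this contradicts the LDP for $\alpha_r$. Hence $\sup m_r\le r^{3a}$, and \eqref{m3} is available. Take $\eps<s$ and
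$$0<\eta<\min\{a,\ s-\eps,\ I(s-\eps)-I(s)\}.$$
Then \eqref{m3} and \eqref{m1} give
$$\mu(s-\eps<\sigma_r\le s)\ge r^{I(s)+\eta+o(1)}-r^{I(s-\eps)+o(1)}=r^{I(s)+\eta+o(1)}.$$
Letting $\eta\to0$ completes the proof.
\end{proof}

The almost sure law in \cite{Sa} needs only mixing of order $2$. Our last result shows that the exact rates need more.

\begin{Prop}\label{sharp}
For every $p\ge2$ there is a continuous map of a compact doubling space, with an invariant measure that is rapidly mixing of order $p$, such that $m_r=r^{1+o(1)}$ uniformly and
$$\liminf_{r\to0}\frac{\log\mu(\tau_r\ge r^{-2})}{\log r}\le2p^2+2.$$
Since $\underline\Psi=\infty$ on $(1,\infty)$, the conclusion of Theorem \ref{main}(i) fails.
\end{Prop}

\begin{proof}
We use the classical construction of $p$-wise independent variables from random polynomials (compare \cite{Jo}). Given an integer $M\ge2$, mark each $k\in\mathbb Z$ independently with probability $1/M$. Attach to each $k$ an independent polynomial $P_k$ of degree less than $p$, with independent coefficients uniform in $[0,1)$. If $k$ is the last marked integer with $k\le n$, let $Y_n$ be the first binary digit of the fractional part of $P_k(n-k)$. The stationary process $Y$ has four properties.
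\begin{enumerate}
\item[(a)] Any $p$ of the $Y_n$ are independent fair bits. Indeed, condition on the marks and use that a nonsingular integer Vandermonde matrix preserves Haar measure on the torus.
\item[(b)] Every word of length $\ell$ has probability at least $(2M)^{-\ell}$. To see this, mark all its positions.
\item[(c)] The event $\{Y_0=1,\ Y_1=\dots=Y_M=0\}$ has probability at least $c_pM^{-p^2-1}$. Indeed, it occurs if $Y_0=1$, the only mark in $[1,M]$ is at $1$, and all the coefficients of $P_1$ are below $1/(2pM^p)$.
\item[(d)] Consider at most $p$ intervals separated by gaps of at least $n$ integers. The joint law of the restrictions of $Y$ to them is within $2p(1-1/M)^n$ of the product law in total variation. Indeed, if each gap contains a mark, the restrictions are read from disjoint sets of independent data.
\end{enumerate}

Take independent processes $Y^j$, $j\ge1$, of this kind with $M_j=4^{2^j}$, and an independent sequence $Z$ of independent fair bits. Let $X=\{0,1\}^{\{1,2,\dots\}}$ with $d(x,y)=2^{-\min\{i:x_i\ne y_i\}}$. Write $Y^j_0$ at position $2^j$, and $Y^j_n$ at position $3^nM_j$ for $n\ge1$. Write $Z_0,Z_1,\dots$ in order at the remaining positions. Let $\mu$ be the resulting law, and let $g$ be the continuous map which advances every process by one step.

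Among the first $N$ positions, only $O(\log^2N)$ carry a variable $Y^j_n$. A process with $M_j>N$ contributes at most the fair bit $Y^j_0$. By (b), every cylinder of length $N$ has measure $2^{-N+O(\log^3N)}$. Hence $m_r=r^{1+o(1)}$ uniformly.

For $r=2^{-2^j}$, the event in (c) for $Y^j$ implies $\tau_r>M_j=r^{-2}$. This gives the stated bound on the lower limit.

Finally, take $q\le p$ functions as in Definition \ref{mix}, with gaps at least $n$, and put $N=\lfloor\sqrt n\rfloor$. At a total cost $O(H2^{-N})$, replace each $f_i$ by a function of the first $N$ positions. Then $f_i\circ g^{n_i}$ depends on $Z$, and on the $Y^j$ with $M_j\le N$, only during the times $[n_i,n_i+N]$. It depends on each other $Y^j$ only through $Y^j_{n_i}$. By (a) and (d), the remaining error is at most $2pN(1-1/N)^{n-N-1}$, which is rapidly decreasing in $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AACG} M. Abadi, V. Amorim, J.-R. Chazottes, S. Gallo, \emph{Return-time $L^q$-spectrum for equilibrium states with potentials of summable variation}, Ergodic Theory Dynam. Systems 43 (2023); arXiv:1902.03441.

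\bibitem{BS} L. Barreira, B. Saussol, \emph{Hausdorff dimension of measures via Poincar\'e recurrence}, Comm. Math. Phys. 219 (2001).

\bibitem{Bos} M. Boshernitzan, \emph{Quantitative recurrence results}, Invent. Math. 113 (1993).

\bibitem{Bow} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{CFMVY} T. Caby, D. Faranda, G. Mantica, S. Vaienti, P. Yiou, \emph{Generalized dimensions, large deviations and the distribution of rare events}, Physica D 400 (2019); arXiv:1812.00036.

\bibitem{CPZ} V. Climenhaga, Ya. Pesin, A. Zelerowicz, \emph{Equilibrium states in dynamical systems via geometric measure theory}, Bull. Amer. Math. Soc. 56 (2019).

\bibitem{CGS} P. Collet, A. Galves, B. Schmitt, \emph{Repetition times for Gibbsian sources}, Nonlinearity 12 (1999).

\bibitem{CRS} A. Coutinho, J. Rousseau, B. Saussol, \emph{Large deviation for return times}, Nonlinearity 31 (2018); arXiv:1801.06413.

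\bibitem{CR} N. Cuneo, R. Raqu\'epas, \emph{Large deviations of return times and related entropy estimators on shift spaces}, Comm. Math. Phys. 405 (2024); arXiv:2306.05277.

\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.

\bibitem{DL} P. Doukhan, S. Louhichi, \emph{A new weak dependence condition and applications to moment inequalities}, Stochastic Process. Appl. 84 (1999).

\bibitem{HLMV} N. Haydn, J. Luevano, G. Mantica, S. Vaienti, \emph{Multifractal properties of return time statistics}, Phys. Rev. Lett. 88 (2002); arXiv:nlin/0108050.

\bibitem{JB} S. Jain, R. K. Bansal, \emph{On large deviation property of recurrence times}, Proc. IEEE Int. Symp. Inform. Theory, 2013.

\bibitem{Jo} A. Joffe, \emph{On a set of almost deterministic $k$-independent random variables}, Ann. Probab. 2 (1974).

\bibitem{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge Univ. Press, 1995.

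\bibitem{Le} R. Leplaideur, \emph{Local product structure for equilibrium states}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem{Ma} G. Mantica, \emph{The global statistics of return times: return time dimensions versus generalized measure dimensions}, J. Stat. Phys. 138 (2010); arXiv:0907.4684.

\bibitem{Pe} Ya. Pesin, \emph{Dimension theory in dynamical systems}, Univ. of Chicago Press, 1997.

\bibitem{PW} Ya. Pesin, H. Weiss, \emph{A multifractal analysis of equilibrium measures for conformal expanding maps and Moran-like geometric constructions}, J. Stat. Phys. 86 (1997).

\bibitem{Sa} B. Saussol, \emph{Recurrence rate in rapidly mixing dynamical systems}, Discrete Contin. Dyn. Syst. 15 (2006).

\bibitem{Si} K. Sigmund, \emph{On dynamical systems with the specification property}, Trans. Amer. Math. Soc. 190 (1974).

\bibitem{Box} \emph{Self-affine sets with distinct lower and upper box dimensions}, preprint, arXiv:2612.11237 (2026).

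\end{thebibliography}

\end{document}
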